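\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Ciid}{C_{i.i.d.}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{On scheduling in Gaussian half-duplex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity of a full-duplex Gaussian relay network can be computed in polynomial time up to a gap independent of the channel gains. In this paper, we consider networks of $N$ half-duplex relays, where one must also share time among $2^N$ listen/transmit states. It is known that $N+1$ states suffice, but not whether they can be found efficiently. We ask: can an approximately optimal schedule be computed in polynomial time? We show that in general it cannot. It is NP-hard to approximate the capacity within a certain constant factor, even with three layers of single-antenna relays and an additive error polynomial in $N$. On the other hand, we give polynomial-time algorithms that approximately achieve the capacity of every diamond network, achieve the exact degrees of freedom of every single-antenna network, and achieve half the capacity of every network up to the usual gap. All three algorithms rest on uncrossing the cuts into an ordering of the relays under which only forward links count.
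\end{abstract}

\section{Introduction}
Gaussian relay networks are well understood when every relay can transmit and receive at once. The capacity is then within a bounded gap of the cutset bound evaluated under i.i.d.\ inputs \cite{ADT,LKEC}, and this quantity can be computed in polynomial time because the cut function is submodular \cite{PE}. Most radios, however, are half-duplex. The approximation continues to hold for them \cite{ADT,CTKS}, but it involves a maximization over schedules, that is, over distributions on the $2^N$ listen/transmit states of the $N$ relays. The result is a linear program with exponentially many variables and constraints.

This program has received considerable attention. Brahma, \"Ozg\"ur and Fragouli conjectured that in diamond networks it has an optimal solution with at most $N+1$ states \cite{BFO}. Cardone, Tuninetti and Knopp proved this for all topologies \cite{CTK}, but their proof does not identify the states. Efficient algorithms are known for certain sparsely connected topologies \cite{EPSA}, for line networks \cite{line}, under conditions on the channel gains \cite{JCM}, and for a model with beamformed links \cite{121}. NP-hardness is known for choosing the best single route \cite{routing} and for scheduling in collision models \cite{Arikan}, where the relaying strategies are restricted. To our knowledge, the complexity of the program itself has remained open, both for general networks and for diamond networks.

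In this paper, we ask the following question: is there a polynomial-time algorithm that finds a schedule whose rate is within a bounded gap of capacity?

We show that no such algorithm exists unless P$=$NP. The loss cannot be bounded by any polynomial in $N$, or even by an arbitrarily small fraction of the capacity. We then show that the answer is positive in two central cases. The first is the diamond network with arbitrary gains. The second is an arbitrary topology at high SNR, where the goal is to attain the degrees of freedom. For arbitrary topologies and gains we guarantee half of the approximate capacity, whereas choosing the states uniformly at random guarantees a quarter.

Our starting point is the work of Chern, Farnia and \"Ozg\"ur on feedback \cite{CFO}. They compare two cuts with their union and intersection to show that the i.i.d.\ cutset bound of a network is already attained by an acyclic subnetwork. We apply this comparison to all states at once. It orders the relays so that only forward links matter, and it reduces scheduling to the choice of one good state for a given order. The resulting formula involves the Lov\'asz extension \cite{Lovasz}, which is also the tool behind \cite{CTK}. What is new here is the solution of the single-state problem, the algorithms that follow from it, and the hardness theorem.

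We give the model in Section~\ref{sec:model} and the results in Section~\ref{sec:main}. The algorithms are developed in Sections~\ref{sec:order}--\ref{sec:dof}, and hardness is proved in Section~\ref{sec:hard}.

\section{Model}\label{sec:model}
A network $G$ consists of a source $s$, a destination $d$ and a set $V$ of $N$ relays, each with one antenna. The gain from $u$ to $v$ is $h_{vu}\in\mathbb C$. The links with non-zero gains form an arbitrary directed graph, which may contain cycles. A \emph{state} is the set $T\subseteq V$ of relays that transmit. The other relays listen, $s$ always transmits and $d$ always listens. A listening node $v$ receives
$$Y_v=\sum_{u\in T\cup\{s\}}h_{vu}X_u+Z_v,$$
where the $Z_v$ are independent $\mathcal{CN}(0,1)$. Every node has power $P$. We write $C(G)$ for the capacity. The input to an algorithm consists of $P$ and the real and imaginary parts of the gains, which are rational numbers written in binary. Logarithms are to base $2$.

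We identify a \emph{cut} with the set $S\subseteq V$ of relays on the source side. Let $H(T,S)$ be the matrix of gains from $\{s\}\cup(S\cap T)$ to $\{d\}\cup(V\setminus(S\cup T))$, and let
$$f(T,S)=\log\det\big(I+P\,H(T,S)H(T,S)^\dagger\big).$$
A \emph{schedule} is a probability distribution $\lambda$ on states. We put
\begin{equation}\label{eq:LP}
R(\lambda)=\min_{S}\sum_T\lambda_T f(T,S),\qquad \Ciid(G)=\max_\lambda R(\lambda).
\end{equation}
A schedule is \emph{simple} if it uses at most $N+1$ states.

The network is \emph{layered} if its relays are partitioned into layers, and links go only from $s$ to the first layer, from each layer to the next, and from the last layer to $d$. A \emph{diamond} network has one layer. The \emph{degrees of freedom} of $G$ are $\lim_{P\to\infty}C(G)/\log P$, with the gains held fixed.

\section{Main Results}\label{sec:main}
Our results are the following four theorems.

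\begin{theorem}\label{thm:hard}
There is a constant $\epsilon_0>0$ such that, for every fixed $k$, it is NP-hard to compute a number $\hat C$ with
$$(1-\epsilon_0)\,C(G)-N^k\;\le\;\hat C\;\le\;C(G)+N^k.$$
This holds even for layered networks with three layers.
\end{theorem}

\begin{theorem}\label{thm:diamond}
For a diamond network $G$, we can find in polynomial time a simple schedule under which the rate $C(G)-O(N)$ is achievable.
\end{theorem}

\begin{theorem}\label{thm:dof}
For any network $G$, we can compute in polynomial time its degrees of freedom and a simple schedule that attains them.
\end{theorem}

\begin{theorem}\label{thm:half}
For any network $G$, we can find in polynomial time a simple schedule under which the rate $C(G)/2-O(N)$ is achievable.
\end{theorem}

The terms $O(N)$ do not depend on the gains or on $P$. They come from the following known result, which lets us work with \eqref{eq:LP} alone.

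\begin{theorem}[\cite{CTKS}; see also \cite{ADT,LKEC}]\label{thm:gap}
There is $g=O(N)$, independent of the gains and of $P$, such that the rate $R(\lambda)-g$ is achievable under every schedule $\lambda$, and $C(G)\le\Ciid(G)+g$.
\end{theorem}

The core of the paper consists of the next four propositions.

\begin{proposition}\label{prop:hard}
There is $\epsilon_0>0$ such that, for every fixed $k$, the following is NP-hard. Given a three-layer network $G$ and a number $W\ge N^k$, distinguish between $\Ciid(G)\ge W$ and $\Ciid(G)\le(1-2\epsilon_0)W$.
\end{proposition}

\begin{proposition}\label{prop:diamond}
For a diamond network and $\epsilon>0$, a simple schedule with $R(\lambda)\ge\Ciid(G)-\epsilon$ can be found in time polynomial in the input size and $1/\epsilon$. Moreover, given rational link capacities $\ell_i,r_i\ge0$, the program \eqref{eq:LP} with $f$ replaced by
\begin{equation}\label{eq:fmax}
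f_{\max}(T,S)=\max_{i\notin S\cup T}\ell_i+\max_{i\in S\cap T}r_i
\end{equation}
can be solved exactly in polynomial time, with a simple schedule. An empty maximum is $0$.
\end{proposition}

The form \eqref{eq:fmax} is the one studied in \cite{BFO}.

\begin{proposition}\label{prop:dof}
For any network, the program \eqref{eq:LP} with $f$ replaced by $\rho(T,S)=\rank H(T,S)$ can be solved exactly in polynomial time, with a simple schedule.
\end{proposition}

\begin{proposition}\label{prop:half}
For any network and $\epsilon>0$, a simple schedule with $R(\lambda)\ge\Ciid(G)/2-\epsilon$ can be found in time polynomial in the input size and $1/\epsilon$.
\end{proposition}

Theorems~\ref{thm:diamond} and \ref{thm:half} follow from Theorem~\ref{thm:gap} and Propositions~\ref{prop:diamond} and \ref{prop:half} with $\epsilon=1$. Theorem~\ref{thm:dof} follows from Theorem~\ref{thm:gap} and Proposition~\ref{prop:dof}, because $f(T,S)/\log P\to\rho(T,S)$. For Theorem~\ref{thm:hard}, apply Proposition~\ref{prop:hard} with $k+2$ in place of $k$. The number $\hat C$ is at least $(1-\epsilon_0)W-g-N^k$ in the first case and at most $(1-2\epsilon_0)W+g+N^k$ in the second. These ranges are disjoint for large $N$.

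Given a schedule, $R(\lambda)$ can be evaluated by submodular minimization. Hence it is also NP-hard to find a schedule with $R(\lambda)\ge(1-\epsilon_0)\Ciid(G)-N^k$.

\section{Ordering the Relays}\label{sec:order}
We use two properties of $f$.
\begin{enumerate}
\item For each $T$, the function $f(T,\cdot)$ is submodular:
$$f(T,S_1)+f(T,S_2)\ge f(T,S_1\cap S_2)+f(T,S_1\cup S_2).$$
\item For each $S$, the function $f(\cdot,S)$ is submodular.
\end{enumerate}
The first holds because $f(T,\cdot)$ is the cut function of the full-duplex network that keeps only the links from transmitters to listeners, and such cut functions are submodular \cite{PE}. The second follows from the first, since $H(T,S)=H(S,T)$. The function $\rho$ inherits Property~1 in the limit. The function $f_{\max}$ has it too, since the maximum of non-negative numbers over a set is submodular in that set.

In this section $\phi(T,S)$ is any function with Property~1, and $C_\phi$ is the value of \eqref{eq:LP} with $\phi$ in place of $f$.

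\subsection{Reduction of the cuts to a chain}
For $\pi\in[0,1]^V$ and $0\le\theta<1$, let
$$S_\theta=\{i\in V:\pi_i>\theta\},\qquad \hat\phi(T,\pi)=\int_0^1\phi(T,S_\theta)\,d\theta.$$

\begin{lemma}\label{lem:chain}
$C_\phi=\min_{\pi}\max_T\hat\phi(T,\pi)$.
\end{lemma}
\begin{IEEEproof}
By the minimax theorem, $C_\phi=\min_\mu\max_T\sum_S\mu_S\phi(T,S)$, where $\mu$ ranges over distributions on cuts. Among the minimizers, choose one that maximizes $\sum_S\mu_S|S|^2$. Suppose that two incomparable cuts $S_1,S_2$ have positive probability. Move a small equal mass from each of them to $S_1\cap S_2$ and $S_1\cup S_2$. By Property~1, the value of no state increases. But $\sum_S\mu_S|S|^2$ increases, which is a contradiction.

Thus $\mu$ is supported on a chain. Such a distribution is the law of $S_\theta$ for uniform $\theta$, with $\pi_i$ equal to the probability that the cut contains $i$. Conversely, every $\pi$ defines a distribution on cuts in this way.
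\end{IEEEproof}

Put $\pi_s=1$ and $\pi_d=0$. A link $(u,v)$ leaves some cut $S_\theta$ only if $\pi_u>\pi_v$. So $\hat f(T,\pi)$ depends only on an acyclic subnetwork, which is the same for all states.

\subsection{Building a schedule from single states}
An \emph{$(\alpha,\epsilon)$-oracle} takes a rational $\pi$ and returns a state $T$ with
$$\hat\phi(T,\pi)\ge\alpha\max_{T'}\hat\phi(T',\pi)-\epsilon.$$

\begin{lemma}\label{lem:oracle}
Let $\phi$ be rational-valued and computable in polynomial time, with $0\le\phi\le F$ for a positive integer $F$.
\begin{itemize}
\item[(a)] Given an $(\alpha,\epsilon)$-oracle, we can find a simple schedule of value at least $\alpha C_\phi-2\epsilon$ in time polynomial in the input size, $F$ and $1/\epsilon$.
\item[(b)] Given a $(1,0)$-oracle, we can find $C_\phi$ and an optimal simple schedule in polynomial time.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
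Given a state $T$ and an order of the relays, number them $1,\dots,N$ in that order and write $[j]=\{1,\dots,j\}$. Define the affine function
$$a(x)=\phi(T,\emptyset)+\sum_{j=1}^N\big(\phi(T,[j])-\phi(T,[j-1])\big)x_j.$$
By submodularity, $a(1_S)\le\phi(T,S)$ for all $S$, with equality when $S=[j]$. Integrating over $\theta$ gives $a(\pi)\le\hat\phi(T,\pi)$, with equality if $\pi$ is non-increasing in the order.

Suppose that we have such functions $a_1,\dots,a_M$, belonging to states $T_1,\dots,T_M$, and a probability vector $\lambda$ with
\begin{equation}\label{eq:cert}
\sum_t\lambda_ta_t(x)\ge c\qquad\text{for all }x\in[0,1]^V.
\end{equation}
Taking $x=1_S$ shows that the schedule $\lambda$ has value at least $c$. Now maximize the constant term of $\sum_t\lambda_ta_t$ over probability vectors that keep its $N$ linear coefficients unchanged. This linear program has $N+1$ equations. A basic optimal solution has at most $N+1$ non-zero entries and still satisfies \eqref{eq:cert}. It therefore suffices to establish \eqref{eq:cert}.

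For (a) we use online gradient descent \cite{Zinkevich}. Let $m=\lceil NF/\epsilon\rceil$, $M=m^2$, $\eta=1/(mF)$ and $\pi^1=0$. At step $t$, let $T_t$ be the oracle's answer to $\pi^t$. Let $a_t$ be the function defined by $T_t$ and an order in which $\pi^t$ is non-increasing. By Lemma~\ref{lem:chain}, $a_t(\pi^t)\ge\alpha C_\phi-\epsilon$. Let $\pi^{t+1}$ be the projection of $\pi^t-\eta\nabla a_t$ onto the cube. Since $\|\nabla a_t\|^2\le NF^2$, every $x$ in the cube satisfies
$$\|\pi^{t+1}-x\|^2\le\|\pi^t-x\|^2-2\eta\big(a_t(\pi^t)-a_t(x)\big)+\eta^2NF^2.$$
Summing over $t$ gives
$$\frac1M\sum_t\big(a_t(\pi^t)-a_t(x)\big)\le\frac{N}{2\eta M}+\frac{\eta NF^2}{2}=\frac{NF}{m}\le\epsilon.$$
So \eqref{eq:cert} holds with uniform $\lambda$ and $c=\alpha C_\phi-2\epsilon$.

For (b), minimize $z$ over $\pi\in[0,1]^V$, subject to $z\ge a(\pi)$ for all states and orders. By Lemma~\ref{lem:chain} the value is $C_\phi$. The oracle, followed by sorting $\pi$, finds a most violated constraint. The ellipsoid method therefore solves this program in polynomial time, and it also finds an optimal dual solution supported on the constraints generated \cite[Ch.~6]{GLS}. That dual solution is \eqref{eq:cert} with $c=C_\phi$.
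\end{IEEEproof}

For $f$ we may take $F$ polynomial in the input size, because $f\le(N+1)\log(1+P\sum|h_{vu}|^2)$. The values of $f$ are irrational, but this causes no difficulty. Compute a rational $f'$ with $f\le f'\le f+\delta$, and use
$$f'(T,S)+\delta|S|(N-|S|)+\delta|T|(N-|T|).$$
The added terms give a slack of $2\delta$ in the submodular inequality for two incomparable sets. So this function has Properties~1 and 2, and it is within $\delta(1+N^2)$ of $f$. We choose $\delta$ small and ignore this error from now on.

\subsection{Half of the capacity}
By Property~2, $T\mapsto\hat f(T,\pi)$ is a non-negative submodular function. Buchbinder and Feldman \cite{BF} give a deterministic polynomial-time algorithm that attains half the maximum of any such function from its values. This is a $(1/2,0)$-oracle, and Lemma~\ref{lem:oracle}(a) proves Proposition~\ref{prop:half}.

For comparison, a uniformly random set attains a quarter of the maximum \cite{FMV}. This gives the guarantee for random states mentioned in the introduction.

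\section{Diamond Networks}\label{sec:diamond}
In this section, we prove Proposition~\ref{prop:diamond}. Write $p_i=P|h_{is}|^2$ and $q_i=P|h_{di}|^2$. Given $\pi$, number the relays so that $\pi_1\ge\dots\ge\pi_N$. Put $\pi_0=1$, $\pi_{N+1}=0$ and $w_j=\pi_j-\pi_{j+1}$. Then
$$\hat f(T,\pi)=\sum_{j=0}^Nw_j\log(A_jB_j),\qquad A_j=1+\!\!\sum_{i>j,\ i\notin T}\!\!p_i,\qquad B_j=1+\!\!\sum_{i\le j,\ i\in T}\!\!q_i.$$
The sums $A_j$ accumulate backwards along the order and the sums $B_j$ accumulate forwards. We track lower bounds on both along one path.

Fix a small rational $\delta>0$. Let $\mathcal G$ be the set of powers of $1+\delta$ in $[1,2^F]$, which has $O(F/\delta)$ elements. Form an acyclic graph whose nodes are the triples $(j,A,B)$ with $0\le j\le N$ and $A,B\in\mathcal G$. The weight of such a node is $w_j\log(AB)$. There are two kinds of arcs from $(j-1,A,B)$ to $(j,A',B')$:
\begin{itemize}
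\item a \emph{listen} arc, if $A\le A'+p_j$ and $B'\le B$;
\item a \emph{transmit} arc, if $A\le A'$ and $B'\le B+q_j$.
\end{itemize}
Consider the paths from a node $(0,A,1)$ to a node $(N,1,B)$.

The labels on such a path define a state $T$. At each node $(j,A,B)$ of the path, backward induction gives $A\le A_j$ and forward induction gives $B\le B_j$. So the weight of the path is at most $\hat f(T,\pi)$.

Conversely, take any $T$. Compute the $A_j$ backwards and the $B_j$ forwards, rounding down to $\mathcal G$ after each addition. The results form a path, and each is within a factor $(1+\delta)^N$ of its true value. Since $\sum_jw_j=1$, this path has weight at least $\hat f(T,\pi)-2N\log(1+\delta)$.

A maximum-weight path can be found by dynamic programming. It gives a $(1,2N\log(1+\delta))$-oracle, and Lemma~\ref{lem:oracle}(a) proves the first assertion.

For $f_{\max}$, let $A$ range over $\{0,\ell_1,\dots,\ell_N\}$ and $B$ over $\{0,r_1,\dots,r_N\}$. Replace $A'+p_j$ by $\max(A',\ell_j)$ and $B+q_j$ by $\max(B,r_j)$. Give the nodes weight $w_j(A+B)$, and consider paths from $(0,A,0)$ to $(N,0,B)$. The same argument applies with no rounding. This gives a $(1,0)$-oracle, and Lemma~\ref{lem:oracle}(b) proves the second assertion.

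\section{Degrees of Freedom}\label{sec:dof}
We prove Proposition~\ref{prop:dof} in two steps. We first express $\hat\rho(T,\pi)$ through a single minor of the channel matrix. We then optimize over the minor and the state together.

\subsection{Reduction of the chain to one minor}
Write $\pi(A)=\sum_{u\in A}\pi_u$, and regard the empty matrix as non-singular.

\begin{lemma}\label{lem:minor}
Let $M$ be a matrix whose rows and columns carry numbers $\pi_v,\pi_u\in[0,1]$. Let $M_\theta$ be the submatrix with rows $\pi_v\le\theta$ and columns $\pi_u>\theta$. Then
$$\int_0^1\rank M_\theta\,d\theta=\max\{\pi(A)-\pi(B):M[B,A]\text{ is square and non-singular}\}.$$
\end{lemma}
\begin{IEEEproof}
Let $M[B,A]$ be non-singular. Its columns with $\pi_u>\theta$ are independent, and deleting a row lowers their rank by at most one. Hence
$$\rank M_\theta\ge|\{u\in A:\pi_u>\theta\}|-|\{v\in B:\pi_v>\theta\}|.$$
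Integrating shows that the left side is at least the right side.

For the converse we use induction on the size of $M$. If no non-zero entry has $\pi_u>\pi_v$, then every $M_\theta$ is zero and we are done. Otherwise choose a non-zero entry $(v,u)$ that maximizes $\pi_u-\pi_v$. Delete its row and column and form the Schur complement
$$M'_{v'u'}=M_{v'u'}-M_{v'u}M_{vu'}/M_{vu}.$$
There are three cases.
\begin{itemize}
\item If $\pi_v\le\theta<\pi_u$, the entry lies in $M_\theta$, and $\rank M'_\theta=\rank M_\theta-1$.
\item If $\theta\ge\pi_u$, then $M_{vu'}=0$ for every column $u'$ of $M_\theta$, by the choice of the entry. So $M'_\theta$ is $M_\theta$ with a zero row deleted.
\item If $\theta<\pi_v$, then in the same way $M'_\theta$ is $M_\theta$ with a zero column deleted.
\end{itemize}
The integral for $M$ thus exceeds that for $M'$ by $\pi_u-\pi_v$. If $M'[B,A]$ is non-singular, then so is $M[B\cup\{v\},A\cup\{u\}]$. This completes the induction.
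\end{IEEEproof}

Let $U=V\cup\{s,d\}$, and let $H$ be the $U\times U$ matrix of gains with row $s$ and column $d$ set to zero. Apply the lemma, for each state, to the matrix from its transmitters to its listeners. We obtain
\begin{equation}\label{eq:minor}
\max_T\hat\rho(T,\pi)=\max\{\pi(A)-\pi(B):A\cap B=\emptyset,\ H[B,A]\text{ non-singular}\},
\end{equation}
where $A,B\subseteq U$. An optimal pair gives the optimal state $T=A\cap V$.

\subsection{Choosing the minor}
In the \emph{weighted linear matroid parity} problem, we are given weighted pairs of vectors in a vector space. We must find a maximum-weight set of pairs whose vectors together form a basis, if one exists. Iwata and Kobayashi \cite{IK} solve it with polynomially many arithmetic operations over any field, and hence in polynomial time over finite fields.

Fix $m\in\{0,\dots,N+2\}$, and work in $\mathbb C^U\oplus\mathbb C^m$. For $u\in U$, let $e_u\in\mathbb C^U$ be the unit vector and let $h_u\in\mathbb C^U$ be column $u$ of $H$. Let $z_u\in\mathbb C^m$ be integer Vandermonde vectors, any $m$ of which are independent. For each $u$ introduce the pair $(e_u,h_u)$ with weight $2\pi_u$. If $m>0$, introduce also the pair $(e_u,z_u)$ with weight $\pi_u$.

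Choose pairs of the first kind for $u\in A$ and of the second kind for $u\in J$, and put $B=U\setminus(A\cup J)$. The chosen vectors form a basis exactly when $A\cap J=\emptyset$, $|J|=m$ and $H[B,A]$ is square and non-singular. Their weight is then
$$2\pi(A)+\pi(J)=\pi(U)+\pi(A)-\pi(B).$$
Solving the parity problem for every $m$ therefore solves \eqref{eq:minor}.

To control the size of the numbers, clear denominators so that all vectors have entries in $\mathbb Z[i]$. The determinant of an optimal basis has a non-zero norm with polynomially many bits. So one of the first polynomially many primes $p$ does not divide that norm. For each of these $p$, solve the problem modulo a prime of $\mathbb Z[i]$ above $p$, and keep the best answer. It is optimal, because a basis modulo a prime is also a basis over $\mathbb C$.

We have obtained a $(1,0)$-oracle for $\rho$, and Lemma~\ref{lem:oracle}(b) proves Proposition~\ref{prop:dof}.

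\section{Hardness for Layered Networks}\label{sec:hard}
In this section, we prove Proposition~\ref{prop:hard}. We encode a hypergraph in the last two layers of a network. A high rate will require that, on average, about half of the vertex relays listen, while those that transmit meet almost all hyperedges.

\subsection{A covering problem}
A \emph{transversal} of a hypergraph is a set of vertices that meets every hyperedge. The next lemma uses the expander device of \cite{PY}.

\begin{lemma}\label{lem:cover}
There are constants $\Delta$ and $\gamma>0$ for which the following is NP-hard. Given a hypergraph with $2n$ vertices, degrees at most $\Delta$ and hyperedges of size between $2$ and $4$, distinguish between these cases:
\begin{itemize}
\item[(a)] the vertices can be partitioned into two transversals $X_1,X_2$ of size $n$;
\item[(b)] every transversal has at least $(1+\gamma)n$ vertices.
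\end{itemize}
\end{lemma}
\begin{IEEEproof}
Consider 3-CNF formulas with $m$ clauses in which every variable occurs five times. For some $\delta>0$ it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least $\delta m$ clauses \cite{Feige}.

Add variables $z_1,\dots,z_m$, making $n=8m/5$ variables in all. Construct a bounded-degree graph on $[m]$ in which every set of $j\le m/2$ indices has at least $j$ outgoing edges. The vertices of the hypergraph are the $2n$ literals. Its hyperedges are:
\begin{itemize}
\item $\{x,\neg x\}$ for every variable $x$;
\item $\{y_1,y_2,y_3,z_i\}$ and $\{\neg y_1,\neg y_2,\neg y_3,\neg z_i\}$, where $y_1\vee y_2\vee y_3$ is clause $i$;
\item $\{z_i,\neg z_j\}$ and $\{\neg z_i,z_j\}$ for every edge $ij$ of the graph.
\end{itemize}
Take a satisfying assignment and make all $z_i$ false. The true literals and the false literals are then two transversals, so (a) holds.

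Conversely, a transversal of size $n+a$ contains both literals of exactly $a$ variables. Dropping one literal of each gives an assignment whose true literals miss at most $\Delta a$ hyperedges. By expansion, all but $\Delta a$ of the $z_i$ have the same value. The hypergraph is invariant under negation, so we may assume that this value is false. At most $2\Delta a$ clauses are then violated. In the unsatisfiable case this gives $a\ge\delta m/(2\Delta)$, so (b) holds.
\end{IEEEproof}

\subsection{Construction of the network}
Color the hyperedges greedily with colors $1,\dots,q$, where $q\le4\Delta$, so that hyperedges of one color are disjoint. Let $\mathcal E_j$ be the class of color $j$. Then $1\le|\mathcal E_j|\le n$. For each vertex $u$, add a singleton hyperedge $u^*=\{u\}$ of color $q+1$.

Fix an integer $\beta\ge\max\{2,(24\Delta+2)/\gamma\}$. Put $\tau_0=0$, $\tau_j=\beta^j$ for $j\ge1$, and $\tau=\tau_{q+1}$. Define
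\begin{align*}
Q_j&=(\tau_j-\tau_{j-1})(|\mathcal E_j|-1)\quad(j\le q),\\
Q_{q+1}&=n\tau-\sum_{j\le q}Q_j,\qquad D_j=\sum_{i\ge j}Q_i.
\end{align*}
Note that $Q_{q+1}\ge n(\tau-\tau_q)>0$ and $D_1=n\tau$.

The first layer has a relay $u'$ for each vertex $u$. The second layer has the vertices themselves. The third has all hyperedges, including the singletons. We set $P=1$, fix an integer $K\ge N^2$, and say that a link has \emph{strength} $x$ if its gain is $2^{Kx}$. The links are as follows, where $j$ is the color of $e$:
$$
\begin{array}{c|c|c|c|c}
\text{link}& s\to u' & u'\to u & u\to e\ \ (u\in e) & e\to d\\ \hline
\text{strength}& n\tau & \tau & \tau_j & D_j
\end{array}
$$
We measure rates in units of $2K$ bits, and use two bounds on a matrix $H$ of such gains.
\begin{enumerate}
\item[(L)] By the Cauchy--Binet formula, $\log\det(I+HH^\dagger)\ge\log|\det H'|^2$ for every square submatrix $H'$.
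\item[(U)] By Hadamard's inequality, $\log\det(I+HH^\dagger)$ is at most $1$ plus the sum, over the non-zero rows, of the largest strength in the row. The term $1$ covers an error of at most $(N+1)\log(N+2)/(2K)$ units.
\end{enumerate}

\subsection{The two cases}
\paragraph*{Case (a)} We show that $\Ciid\ge n\tau$.

Draw a state as follows. Choose $X$ uniformly from $\{X_1,X_2\}$. For $u\in X$, relay $u$ transmits while $u'$ and $u^*$ listen. For $u\notin X$ the roles are reversed. Independently, in each class $\mathcal E_j$ with $j\le q$, one uniformly chosen hyperedge transmits and the others listen.

In this state, place the following flows on the links.
\begin{itemize}
\item The link $s\to u'$ carries $\tau$ if $u\in X$. The link $u'\to u$ carries $\tau$ if $u\notin X$.
\item Each listening $e\in\mathcal E_j$ with $j\le q$ receives $\tau_j-\tau_{j-1}$ from one vertex of $e\cap X$, chosen by a fixed rule. A vertex lies in at most one hyperedge of each color, so it sends at most $\tau_q$ in this way. Each $u\in X$ sends $u^*$ the amount that brings its total to $\tau$.
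\item The transmitting member of $\mathcal E_j$ sends $Q_j$ to $d$. For $u\notin X$, relay $u^*$ sends $d$ its expected inflow conditioned on $u\in X$.
\end{itemize}
In every state, class $\mathcal E_j$ receives $Q_j$ in total, and so the listening singletons receive $Q_{q+1}$. Hence the transmitting singletons also send $Q_{q+1}$ in total. Every relay has equal expected inflow and outflow, and $s$ sends $n\tau$. So the expected flow on the links leaving any cut is at least $n\tau$.

It remains to show that, in each state, $f(T,S)$ is at least the flow on the links leaving $S\cup\{s\}$. The matrix $H(T,S)$ is block diagonal, with one block for each hop, so we can apply (L) to each hop separately.

In the first hop, the strength of any one link equals the total flow. The second block is diagonal, and each flow equals the strength of its link. In the fourth hop, let $j$ be the least color among the links that carry flow out of the cut. These links carry at most $D_j$ together, and one of them has strength $D_j$.

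In the third hop, the columns are $X\cap S$ and the rows are the listening hyperedges outside $S$. Let $U_1$ be the set of columns $u$ with $u^*\notin S$, and let $U_2$ be the remaining columns. For $j\le q$, let $m_j$ be the number of rows of color $j$ that meet $U_2$. The flow leaving the cut in this hop is at most
\begin{equation}\label{eq:flow}
\tau|U_1|+\sum_{j\le q}(\tau_j-\tau_{j-1})m_j.
\end{equation}
The block is obtained from a $0/1$ matrix $\Gamma$ by multiplying each row of color $j$ by $2^{K\tau_j}$. Let $\kappa_j$ be the rank of the rows of $\Gamma$ with color at least $j$. Then $\kappa_{q+1}=|U_1|$. Since hyperedges of one color are disjoint, $\kappa_j\ge|U_1|+m_j$ for $j\le q$.

Choose a row basis of $\Gamma$ greedily by decreasing color. It has $\kappa_j$ rows of color at least $j$, and some square submatrix of $\Gamma$ on these rows has a non-zero integer determinant. By (L), the block has value at least
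$$\sum_{j\le q+1}(\tau_j-\tau_{j-1})\kappa_j,$$
which is at least \eqref{eq:flow}. This proves the claim.

\medbreak
\paragraph*{Case (b)} We show that $\Ciid<n\tau-n+1$, provided $n>8\Delta/\gamma$. Smaller instances can be solved directly.

Assume that some schedule has $R(\lambda)\ge n\tau-n+1$. Let $X$ be the random set of transmitting relays in the second layer, and let $b_j$ be the number of hyperedges in $\mathcal E_j$ that $X$ misses.

First take $S$ to be the first layer. Only the links $u'\to u$ leave this cut. By (U), $n\tau-n\le\tau(2n-\E|X|)$, and so
\begin{equation}\label{eq:size}
\E|X|\le n+n/\beta.
\end{equation}

Next fix $j\le q$. Let $S$ consist of the first two layers and the hyperedges of color greater than $j$. The row of $d$ has largest strength at most $D_{j+1}$. The other non-zero rows belong to hyperedges of color at most $j$ that meet $X$. By (U),
$$n\tau-n\le D_{j+1}+\sum_{i\le j}\tau_i|\mathcal E_i|-\tau_j\E b_j.$$
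We have $n\tau=D_{j+1}+\sum_{i\le j}Q_i$ and $\tau_i|\mathcal E_i|-Q_i=\tau_{i-1}|\mathcal E_i|+\tau_i-\tau_{i-1}$. Using $|\mathcal E_i|\le n$ and $\sum_{i\le j}\tau_{i-1}\le2\tau_{j-1}$, we obtain $\tau_j\E b_j\le n+2n\tau_{j-1}+\tau_j$. Therefore
\begin{equation}\label{eq:missed}
\E b_j\le3n/\beta+1.
\end{equation}

Adding to $X$ one vertex from each missed hyperedge gives a transversal of the original hypergraph. By (b), \eqref{eq:size} and \eqref{eq:missed},
$$(1+\gamma)n\le\E|X|+\sum_{j\le q}\E b_j\le n+\frac{(3q+1)n}{\beta}+q<(1+\gamma)n.$$
The last step uses $q\le4\Delta$ and the choices of $\beta$ and $n$. This is a contradiction.

\medbreak
Now put $W=2Kn\tau$ bits and $\epsilon_0=1/(4\beta^{4\Delta+1})$. In case (a) we have $\Ciid\ge W$. In case (b) we have $\Ciid\le(1-1/(2\tau))W\le(1-2\epsilon_0)W$. Taking $K=N^{\max(k,2)}$ ensures $W\ge N^k$, and every gain has polynomially many bits. This proves Proposition~\ref{prop:hard}.

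\section{Concluding Discussion}\label{sec:discuss}
In this paper, we determined whether the approximate capacity of a half-duplex Gaussian network can be computed efficiently. In general it cannot, unless P$=$NP. Thus the simple optimal schedules of \cite{CTK} always exist but can be hard to find, although the corresponding full-duplex quantity is easy to compute.

The results also locate the source of the difficulty. Cycles are harmless, since Theorem~\ref{thm:dof} allows them and the hard networks have none. The hard networks use links of very different strengths, which let one relay serve several listeners at different signal levels. When the gains are fixed and the power grows, these differences become negligible and one minor describes the value of a state. For generic gains, \eqref{eq:minor} is simply a maximum-weight matching problem, as in the scheduling of non-interfering links \cite{HS}. In a diamond network the strengths may differ arbitrarily, but along the order of the relays only two running totals have to be remembered.

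Two finer questions remain. The best approximation factor attainable in polynomial time lies between $1/2$ and $1-\epsilon_0$, and we have not determined it. We have also not resolved the case of exactly two layers of relays.

\end{document}
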